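\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{data}[equation]{Data}
\newtheorem{facts}[equation]{Facts}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\HH}{H}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{{\textstyle\bigwedge}}

\begin{document}

\title{Betti numbers of determinantal ideals and the homology of $K(\ZZ,4)$}
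\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_t$ be the ideal of $t\times t$ minors of an $e\times g$ matrix of indeterminates over a field. In characteristic zero, Lascoux's resolution of $I_t$ has its first strand in row $t$ of the Betti table and its second strand in row $2t-1$. Hashimoto showed that the table changes with the characteristic. In this paper we compute every multigraded Betti number of $I_t$ in the rows which precede the second strand, for all $e$, $g$, and $t$, in every homological degree, and in every characteristic.

Each of these rows is a sum of characteristic zero linear strands of the ideals $I_{t+m}$. The multiplicities do not depend on $e$, $g$, or $t$. They are the coefficients of an explicit infinite product, which comes from the homology of the Eilenberg--Mac\,Lane space $K(\ZZ,4)$.

It follows that the linear strand of $I_t$ changes only in characteristic three, where it gains one copy of the linear strand of $I_{t+3}$. We also obtain the entire Betti table when $e=g=t+3$, which is the smallest size for which the table depends on the field.
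\end{abstract}

\subjclass[2020]{13D02, 13C40, 55P20}
\keywords{Betti numbers, Chessboard complex, Determinantal ring, Eilenberg--Mac\,Lane space, Koszul complex, Linear strand}

\maketitle

\section*{Introduction.}

Let $Z$ be an $e\times g$ matrix of indeterminates over a field $\kk$, let $\PP=\kk[Z]$, and let $I_t$ be the ideal generated by the $t\times t$ minors of $Z$. The Betti number $\beta_{i,q}(I_t)=\dim\Tor_i^{\PP}(I_t,\kk)_q$ is recorded in row $q-i$ of the Betti table of $I_t$. If $\kk$ has characteristic zero, then the table was found by Lascoux \cite{L}; see also \cite{PW}. Only the rows $t,\,2t-1,\,3t-2,\dots$ can be non-zero. Row $t$ is the linear strand, and its entry of degree $q$ is
\begin{equation}\label{lam}
\lambda(t,q)=\sum_{\substack{a+b=q-t\\ a,b\ge0}}\binom{q-1}{a}\binom{e+a}{q}\binom{q-1}{b}\binom{g+b}{q}.
\end{equation}

Much less is known in positive characteristic. Lascoux's numbers remain correct when $\min(e,g)$ is $t$ \cite{EN}, $t+1$ \cite{ABW1}, or $t+2$ \cite{HK,H91}. They are also correct for $i\le1$ \cite{Ku}. However, Hashimoto \cite{H90} proved that $\Tor_2^{\PP}(I_t,\kk)$ is larger in characteristic three than in characteristic zero whenever $2\le t\le\min(e,g)-3$. For $t=2$, the multigraded pieces of $\Tor$ are homology groups of chessboard complexes with multiplicities \cite{BH,RR}, and torsion in chessboard complexes is studied in \cite{SW}. Kustin \cite{K} realizes the duality among these groups by explicit maps over the integers, and he points out that the groups themselves have not been described over an arbitrary field.

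Our goal is to compute, over every field and for every $t$, all of the rows which precede Lascoux's second strand. Let $p$ be the characteristic of $\kk$. We prove that
\begin{equation}\label{main}
\beta_{q-t-h,\,q}(I_t)=\sum_{m\ge0}\kappa_p(m,h)\,\lambda(t+m,q)\qquad\text{for all $q\ge1$ and $0\le h\le t-2$.}
\end{equation}
The integers $\kappa_p(m,h)$ are the coefficients of the infinite product in Definition~\ref{Phi}. If $p$ is odd, then $\kappa_p(m,h)$ counts the monomials of weight $m$ and degree $3m-h$ in Cartan's generators of $\HH^\bullet(K(\ZZ,4);\kk)$, with the fundamental class omitted. There is no restriction in \eqref{main} on the size of the matrix or on the homological degree. In particular, for each fixed $h$, row $t+h$ is determined for all but finitely many $t$. We do not determine the whole table: in row $2t-1$ we prove only that the right side of \eqref{main} is a lower bound, and the later rows remain open in general.

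The proof uses complexes $\FF^n$ of free $\PP$-modules which come close to resolving $I_n/I_{n+1}$. Each $\FF^n$ is a graded piece of a single simplicial commutative ring. We filter this ring in two ways. The Cauchy filtration shows that $\FF^n$ is exact in a range. The other filtration shows that the ring is obtained from an elementary one by attaching a single cell of dimension four, and this is the source of $K(\ZZ,4)$.

Several of the ingredients have earlier sources. The use of Cauchy filtrations in this problem goes back to \cite{ABW1,Ku,HK}. The elementary part of $\FF^n$ is a tensor product of two complexes of Eagon--Northcott type, and the attaching map is related to the trace and evaluation maps of \cite{ABW1,PW}. Touz\'e \cite{T} used the homology of Eilenberg--Mac\,Lane spaces to compute extensions between symmetric, exterior, and divided powers. Raicu and VandeBogert \cite{RV} found product formulas of a similar kind for the stable cohomology of symmetric powers of the cotangent bundle of projective space.

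In section 1 we state the multigraded form of \eqref{main}. We define the complexes $\FF^n$ in section 2, and we prove that they are exact in a range in section 3. The homology of $\FF^n\otimes\kk$ is calculated in section 4. In section 5 we pass from $I_n/I_{n+1}$ to $I_t$ and complete the proof. Section 6 treats the linear strand, chessboard complexes, and the case $e=g=t+3$.

\section{The description of Tor.}

\begin{data}\label{data}
Let $\kk$ be a field of characteristic $p\ge0$. Let $E$ and $G$ be vector spaces with bases $\varepsilon_1,\dots,\varepsilon_e$ and $\eta_1,\dots,\eta_g$. Put $\PP=\Sym(E\otimes G)$ and $z_{ij}=\varepsilon_i\otimes\eta_j$. For $n\ge1$, let $I_n$ be the ideal of $n\times n$ minors of $(z_{ij})$, and let $J_n=I_n/I_{n+1}$.

The bases give $\PP$ an $\mathbb N^e\times\mathbb N^g$-grading. Whenever $(\gamma,\delta)$ is a non-zero multidegree of $\PP$, we write $q=|\gamma|=|\delta|$, and we let $\sigma$ be the total number of non-zero entries in $\gamma$ and $\delta$. Put $\beta_{i,(\gamma,\delta)}(M)=\dim\Tor_i^{\PP}(M,\kk)_{(\gamma,\delta)}$.
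\end{data}

\begin{definition}\label{Phi}
Define $\Phi_p=\sum\kappa_p(m,h)w^ms^h$ as follows. Let $\Phi_0=1$ and
\[
\Phi_2=\prod_{c\ge2}\ \prod_{0\le b<c}\frac1{1-w^{2^c}s^{2^c-2^b-1}}.
\]
If $p$ is an odd prime, then let
\[
\Phi_p=\prod_{c\ge1}\frac{\prod_{0\le b<c}\bigl(1+w^{p^c}s^{p^c-2p^b-1}\bigr)}
{\bigl(1-w^{p^c}s^{p^c-2}\bigr)\prod_{1\le b<c}\bigl(1-w^{p^c}s^{p^c-2p^b-2}\bigr)}.
\]
\end{definition}

\begin{theorem}\label{thm}
Adopt Data~\ref{data}. Let $t\ge1$ and $i$ be integers, and put $h=q-i-t$. If $h\le t-2$, then
\[
\beta_{i,(\gamma,\delta)}(I_t)=\sum_{m\ge0}\kappa_p(m,h)\binom{\sigma-2}{q+t+m-2}.
\]
If $h=t-1$, then the left side is at least as large as the right side.
\end{theorem}

Formula \eqref{main} is the sum of these identities over all multidegrees of degree $q$. Indeed, if $\gamma$ and $\delta$ have $\sigma_1$ and $\sigma_2$ non-zero entries, then
\[
\binom{\sigma-2}{q+n-2}=\sum_{a+b=q-n}\binom{\sigma_1-1}{q-1-a}\binom{\sigma_2-1}{q-1-b}.
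\]
There are $\binom e{\sigma_1}\binom{q-1}{\sigma_1-1}$ choices of $\gamma$ for each $\sigma_1$; so $\sum_\gamma\binom{\sigma_1-1}{q-1-a}=\binom{q-1}{a}\binom{e+a}{q}$.

The rest of this section records the results which we quote. If $X$ is a simplicial vector space, then $NX$ is its normalized complex and $\pi_\bullet X$ is the homology of $NX$. Functors are applied to simplicial objects termwise. Let $K_j\subset C_j$ be the simplicial vector spaces for which $NK_j$ is $\kk$ in degree $j$, and $NC_j$ is the identity map $\kk\to\kk$ in degrees $j+1$ and $j$. Thus $C_j$ is contractible and $C_j/K_j=K_{j+1}$. We write $DV$ for the divided power algebra on $V$, and $\BAR$ for the two-sided bar complex.

\begin{facts}\label{simp}
See \cite{DP}, \cite[II.6]{Q}, and \cite[Chapter I]{I}.
\begin{enumerate}
\item[(a)] The shuffle map $NX\otimes NX'\to N(X\otimes X')$ is a quasi-isomorphism. It makes $N\mathcal A$ a DG algebra when $\mathcal A$ is a simplicial algebra, and $N\mathcal A$ is graded-commutative when $\mathcal A$ is commutative. Suppose that $\mathcal M$ and $\mathcal M'$ are right and left $\mathcal A$-modules, one of which is termwise free. Then the natural map $\BAR(N\mathcal M,N\mathcal A,N\mathcal M')\to N(\mathcal M\otimes_{\mathcal A}\mathcal M')$ is a quasi-isomorphism.
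\item[(b)] The functors $\Sym^d$ and $\W^d$ preserve weak equivalences of simplicial vector spaces. The normalized complex of $K_{j_1}\otimes\dots\otimes K_{j_d}$ vanishes above degree $\sum j_l$.
\item[(c)] There are natural isomorphisms of algebras
\[
\pi_\bullet\Sym(V\otimes K_1)=\W V,\qquad \pi_\bullet\W(V\otimes K_1)=DV,\qquad \pi_\bullet\Sym(V\otimes K_2)=DV,
\]
where $V$ has degree $1$, $1$, and $2$, respectively. These also hold for free modules over $\ZZ$.
\end{enumerate}
\end{facts}

The space $\pi_\bullet\Sym K_j$ is the homology of $K(\ZZ,j)$, together with an extra grading by symmetric degree. We say that an element of $\Sym^d$ of simplicial degree $j$ has bidegree $(d,j)$. The next result is Cartan's calculation \cite[Expos\'es 9 and 10]{C}. See \cite[Part 4]{T} and \cite{BMT} for the extra grading.

\begin{theorem}\label{cartan}
The algebra $H=\pi_\bullet\Sym K_3$ is
\[
\W(\xi_0)\ \text{ if $p=0$},\qquad \bigotimes_{c\ge0}D(\xi_c)\ \text{ if $p=2$},\qquad
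\bigotimes_{c\ge0}\W(\xi_c)\otimes\bigotimes_{c\ge1}D(\zeta_c)\ \text{ if $p$ is odd}.
\]
Here $\xi_0$ has bidegree $(1,3)$, and for $c\ge1$ the elements $\xi_c$ and $\zeta_c$ have bidegrees $(p^c,2p^c+1)$ and $(p^c,2p^c+2)$. Furthermore, $\pi_\bullet\Sym K_4\cong\Tor^H(\kk,\kk)$ as bigraded vector spaces, where $\Tor$ is graded by $d$ and by total degree. In particular, $\pi_j\Sym^dK_4=0$ if $d\ge1$ and $j<2d+2$.
\end{theorem}

The divided powers in this theorem are the natural ones on the homotopy of a simplicial commutative algebra. When $p=2$, they are defined on all elements of degree at least two; see \cite{C,Dw}.

For a general linear group, let $\Delta(\chi)$ and $\nabla(\chi)$ be the Weyl module and the induced module of highest weight $\chi$. Let $B$ be the Borel subgroup whose roots are negative. As in \cite{ABW2}, $L_\mu$ is the Schur functor whose diagram has columns of lengths $\mu_1,\mu_2,\dots$.

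\begin{facts}\label{rep}
See \cite[Chapter III]{ABW2} and \cite{BV} for (a) and (b), and \cite[II.4]{J} for (c).
\begin{enumerate}
\item[(a)] Let $X$ and $X'$ be finitely generated free modules over a commutative $\kk$-algebra, and let $V$ be a finite dimensional vector space. Then $\Sym^d(X\otimes X')$ and $\W^d(X\otimes V)$ have filtrations with factors $L_\mu X\otimes L_\mu X'$ and $L_\mu X\otimes\Delta(\mu)$, respectively, one for each partition $\mu$ of $d$. These filtrations are natural and commute with base change.
\item[(b)] The dimension of $(J_n)_q$ is the sum of $\dim L_\nu E\cdot\dim L_\nu G$ over the partitions $\nu$ of $q$ with $\nu_1=n$.
\item[(c)] The space $\Ext^j_{\GL}(\Delta(\nu),\nabla(\chi))$ is $\kk$ if $j=0$ and $\nu=\chi$, and is zero otherwise. If $\chi$ is dominant, then $\Ext^j_B(M,\chi)=\Ext^j_{\GL}(M,\nabla(\chi))$ for every $\GL$-module $M$, by Kempf's vanishing theorem. The same identity holds for a parabolic subgroup in place of $\GL$, provided $\chi$ is dominant for the Levi factor and $\nabla(\chi)$ is formed for that factor.
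\end{enumerate}
\end{facts}

\section{The complexes $\FF^n$.}

\begin{definition}\label{Q}
Let $\mathcal E$ be the simplicial ring $\Sym(E^*\otimes K_1)$. Let $Q_E$ be the quotient of the simplicial $\mathcal E$-module $\mathcal E\otimes(E\oplus C_1)$ by the relations
\[
x=\sum_{i=1}^e(\varepsilon_i^*\otimes x)\,\varepsilon_i\qquad\text{for }x\in K_1\subset C_1.
\]
Give $E^*\otimes K_1$ and $C_1$ weight one, and give $E$ weight zero. Define $\mathcal G$ and $Q_G$ in the same manner from $G$. Put
\[
\mathcal F=\Sym_{\mathcal E\otimes\mathcal G}(Q_E\otimes Q_G).
\]
\end{definition}

The module $Q_E$ is termwise free, and there is a termwise split exact sequence
\begin{equation}\label{ses}
0\to\mathcal E\otimes E\to Q_E\to\mathcal E\otimes K_2\to0.
\end{equation}
Let $\alpha_i\in N_1\mathcal E$ and $\alpha'_j\in N_1\mathcal G$ be the cycles which correspond to $\varepsilon_i^*$ and $\eta_j^*$. The generator of $N_2C_1$ gives elements $u\in N_2Q_E$ and $u'\in N_2Q_G$ with
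\begin{equation}\label{du}
\partial u=\sum_i\alpha_i\varepsilon_i\qquad\text{and}\qquad\partial u'=\sum_j\alpha'_j\eta_j.
\end{equation}
Put $v_i=\varepsilon_i\otimes u'$ and $v'_j=u\otimes\eta_j$.

The ring $\mathcal F$ is graded by a pair of weights and by the symmetric degree $d$. It also has a $\ZZ^e\times\ZZ^g$-grading, in which $C_1$ has multidegree zero and $\varepsilon_i^*$ and $\eta_j^*$ have the multidegrees opposite to those of $\varepsilon_i$ and $\eta_j$. It is termwise free over the constant subring $\PP$.

\begin{definition}\label{F}
For $n\ge1$, let $\FF^n$ be the part of $N\mathcal F\otimes\W^eE\otimes\W^gG$ of weight $(e-n,g-n)$. An element of simplicial degree $j$ is placed in position $j-(e+g-2n)$.
\end{definition}

The complex $\FF^n$ is bounded below, and it consists of finitely generated free multigraded $\PP$-modules. An element of $\FF^n$ of symmetric degree $d$ and multidegree $(\gamma,\delta)$ has $|\gamma|=|\delta|=n+d$. So the internal degree is
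\[
q=n+d.
\]

\begin{observation}\label{H0}
If $i<0$, then $\HH_i(\FF^n)=0$. There is a multigraded surjection of $\PP$-modules $\varphi\colon\HH_0(\FF^n)\to J_n$.
\end{observation}

\begin{proof}
Use \eqref{ses} to filter $\mathcal F$ by the number of factors $K_2$. The filtration is finite in each weight, and $K_2\otimes K_2$ is weakly equivalent to $K_4$. By Facts~\ref{simp}, the first page of the spectral sequence is
\[
\PP\otimes\W(\alpha,\alpha')\otimes D(v,v')\otimes\pi_\bullet\Sym K_4.
\]
The position of an element is its simplicial degree minus the sum of its weights. Thus $\alpha_i$ and $\alpha_j'$ have position zero, and $v_i$ and $v'_j$ have position one. If $d\ge1$, then $\pi_\bullet\Sym^dK_4$ has weight $(d,d)$; so it lies in positions at least two by Theorem~\ref{cartan}. This proves the first assertion. It also shows that $\HH_0(\FF^n)$ is the part of weight $(e-n,g-n)$ of the quotient of $\PP\otimes\W(\alpha,\alpha')$ by the ideal generated by the elements
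\[
\partial v_i=\sum_jz_{ij}\alpha'_j\qquad\text{and}\qquad\partial v'_j=\sum_iz_{ij}\alpha_i.
\]

Let $\Theta=\sum z_{ij}\alpha_i\alpha'_j$. Up to sign, the coefficients of the divided power $\Theta^{(n)}$ are the $n\times n$ minors. Send an element $y$ of weight $(e-n,g-n)$ to the coefficient of $\alpha_1\cdots\alpha_e\alpha'_1\cdots\alpha'_g$ in $y\Theta^{(n)}$. The image of this map is $I_n$. The products $(\partial v_i)\Theta^{(n)}$ and $(\partial v'_j)\Theta^{(n)}$ are, up to sign, contractions of $\Theta^{(n+1)}$. Their coefficients therefore lie in $I_{n+1}$, and the map induces $\varphi$.
\end{proof}

\section{Exactness.}

\begin{theorem}\label{exact}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $i>0$ and $q-i<2n$, then $\HH_i(\FF^n)_q=0$. The map $\varphi$ is bijective in degrees $q\le2n$.
\item[(b)] There is a multigraded map $\HH_i(\FF^n\otimes_{\PP}\kk)_q\to\Tor_i^{\PP}(J_n,\kk)_q$ which is bijective for $q-i\le2n-2$ and injective for $q-i=2n-1$.
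\end{enumerate}
\end{theorem}

For a partition $\mu$, let $\DD_\mu(E)$ be the part of weight $e-n$ of $N(L_\mu Q_E)$, with simplicial degree $j$ placed in position $j-(e-n)$. The Schur functor is formed over $\mathcal E$. Define $\DD_\mu(G)$ in the same manner.

\begin{proof}
Let $q=n+d$. By Facts~\ref{rep}(a) and \ref{simp}(a), the complex $(\FF^n)_q$ has a finite filtration whose factors are quasi-isomorphic to $\DD_\mu(E)\otimes\DD_\mu(G)$, for $|\mu|=d$. Lemma~\ref{D} shows that the homology of each factor lies in positions at most $\max(0,d-n)$. So, if $i>0$ and $\HH_i(\FF^n)_q\ne0$, then $i\le d-n$; that is, $q-i\ge2n$. If $d\le n$, then Lemma~\ref{D} and Fact~\ref{rep}(b) show that $\HH_0(\FF^n)_q$ and $(J_n)_q$ have the same dimension. This proves (a).

Observation~\ref{H0} gives a morphism $\FF^n\to J_n$ in the derived category. Complete it to a triangle $\mathbb X\to\FF^n\to J_n$. By (a), $\HH_i(\mathbb X)_q=0$ for $q-i<2n$. The Koszul resolution of $\kk$ is linear; so the same vanishing holds for $\mathbb X\otimes^{\mathrm L}_{\PP}\kk$. The long exact sequence of homology yields (b).
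\end{proof}

The next lemma is proved by the device which Demazure \cite{De} used for Bott's theorem. We write $x_+=\max(x,0)$.

\begin{lemma}\label{B}
Let $M$ be a $\GL(W)$-module which has a finite filtration by Weyl modules. For an arbitrary weight $\chi$, put $f(\chi)=\frac12\sum_{a<b}(\chi_b-\chi_a)_+$. Then $\Ext^i_B(M,\chi)=0$ for $i>f(\chi)$.
\end{lemma}

\begin{proof}
Use induction on $2f(\chi)$. If $\chi$ is dominant, then Fact~\ref{rep}(c) applies. Otherwise, pick $a$ with $c=\chi_{a+1}-\chi_a\ge1$. Let $\epsilon_a$ be the $a$th coordinate weight, $\rho=\epsilon_a-\epsilon_{a+1}$, and $\Pi_a$ the corresponding minimal parabolic subgroup. A twist of the $(c-1)$st symmetric power of the two dimensional representation of $\Pi_a$ is a $\Pi_a$-module $X$ with weights $\chi+\epsilon_a+l\rho$, for $0\le l\le c-1$. The line bundle of degree $-1$ on $\Pi_a/B=\mathbb P^1$ has no cohomology. Therefore, the tensor identity gives
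\[
\Ext^\bullet_B(M,X\otimes(-\epsilon_a))=0.
\]
The lowest weight space $\chi$ is a $B$-submodule of $X\otimes(-\epsilon_a)$. If $X'$ is the quotient, then $\Ext^i_B(M,\chi)=\Ext_B^{i-1}(M,X')$.

The weights of $X'$ are $\chi+l\rho$, for $1\le l\le c-1$. It suffices to show that each of them satisfies $f(\chi+l\rho)\le f(\chi)-1$. The contribution to $f$ of the pair $(a,a+1)$ drops from $c/2$ to $(c-2l)_+/2$, which is at most $c/2-1$. The two new entries lie between the two old entries and have the same sum. The function $x_+$ is convex; so, for each other index $b$, the combined contribution of the pairs $\{a,b\}$ and $\{a+1,b\}$ does not increase.
\end{proof}

\begin{lemma}\label{D}
Let $\mu$ be a partition of $d$. Then $\HH_i(\DD_\mu(E))=0$ unless $0\le i\le\frac12(d-n)_+$. If $d\le n$, then $\dim\HH_0(\DD_\mu(E))=\dim L_{(n,\mu)}E$.
\end{lemma}

\begin{proof}
Fix a vector space $V$ of dimension $d$. Let $\mathbb T$ be the part of weight $e-n$ of $N(\W^d_{\mathcal E}(Q_E\otimes V))$, shifted in the same way as $\DD_\mu(E)$. This is a bounded complex of finite dimensional $\GL(V)$-modules. By Fact~\ref{rep}(a), it has a filtration with factors $\DD_\nu(E)\otimes\Delta(\nu)$. Fact~\ref{rep}(c) now gives
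\begin{equation}\label{DT}
\HH_i(\DD_\mu(E))^*=\Ext^i_{\GL(V)}(\mathbb T,\nabla(\mu)).
\end{equation}

We identify $\mathbb T$ with a piece of a bar complex. Definition~\ref{Q} shows that
\[
\W_{\mathcal E}(Q_E\otimes V)=\mathcal M\otimes_{\mathcal A}\W(C_1\otimes V),\quad\text{where }\mathcal M=\mathcal E\otimes\W(E\otimes V)\text{ and }\mathcal A=\W(K_1\otimes V).
\]
The algebra $\W(C_1\otimes V)$ is termwise free over $\mathcal A$ and is weakly equivalent to $\kk$. In weight $r$, the complexes $N\mathcal A$ and $N\mathcal M$ vanish above degree $r$ and have homology only in degree $r$. So their cycles of top degree form quasi-isomorphic subalgebras, namely $DV$ and $M=\W E^*\otimes\W(E\otimes V)$. By Fact~\ref{simp}(a), $\mathbb T$ is equivariantly quasi-isomorphic to the part of $\BAR(M,DV,\kk)$ which has weight $e-n$ and degree $d$ in $V$. The position in $\mathbb T$ corresponds to the bar degree.

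For $x\in V$, let $\theta_i(x)=\alpha_i\otimes(\varepsilon_i\otimes x)\in M$. These elements commute and have square zero. The map $DV\to M$ sends $x$ to $\sum_i\theta_i(x)$. Hence it sends $x^{(l)}$ to the $l$th elementary symmetric function of the $\theta_i(x)$. (Verify this over $\ZZ$, where $l!$ may be cancelled, and then change the base.)

Let $W=\kk x_0\oplus V$. Identify $\W(\alpha_i)\otimes\W(\varepsilon_i\otimes V)$ with $\W W$ by $1\otimes y\mapsto y\wedge x_0$ and $\alpha_i\otimes y\mapsto y$. Right multiplication by $\theta_i(x)$ becomes the derivation which sends $x_0$ to $x$ and kills $V$. Multiply these $e$ subalgebras, in order, to identify $M$ with $(\W W)^{\otimes e}=\W(E\otimes W)$. A sign appears when $\theta_i(x)$ is moved past the later factors. This sign depends only on $i$ and the $\ZZ^e$-degree; so we remove it by replacing $\alpha_i$ with $\pm\alpha_i$ in each $\ZZ^e$-degree.

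We conclude that $DV$ acts on $M=\W(E\otimes W)$ as the algebra of distributions of the vector group $U\subset\GL(W)$ whose elements fix $V$ and send $x_0$ to $x_0+x$. Let $\GL_1$ scale $x_0$. The part of the bar complex of weight $e-n$ is the part on which $\GL_1$ acts by the character $n$.

The parabolic subgroup $\Pi=(\GL_1\times\GL(V))\ltimes U$ contains $B$. For any finite dimensional $\Pi$-module $M$, the graded dual of $\BAR(M,DV,\kk)$ is the Hochschild complex which computes $\HH^\bullet(U,M^*)$. Thus, if $X$ is a module over the Levi factor, then
\begin{equation}\label{Pi}
\Ext^i_{\GL_1\times\GL(V)}(\BAR(M,DV,\kk),X)=\Ext^i_\Pi(M,X).
\end{equation}
Let $\chi=(n,\mu_1,\dots,\mu_d)$. Combine \eqref{DT}, \eqref{Pi}, and Fact~\ref{rep}(c) to obtain
\[
\HH_i(\DD_\mu(E))^*=\Ext^i_B(\W(E\otimes W),\chi).
\]
We have $f(\chi)=\frac12\sum_l(\mu_l-n)_+\le\frac12(d-n)_+$; so Lemma~\ref{B} gives the first assertion. If $d\le n$, then $\chi$ is dominant, and Facts~\ref{rep}(a) and (c) give the second assertion.
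\end{proof}

\section{The homology of $\FF^n\otimes\kk$.}

\begin{theorem}\label{fiber}
Adopt Data~\ref{data}. For all $n\ge1$ and all $i$,
\[
\dim\HH_i(\FF^n\otimes_{\PP}\kk)_{(\gamma,\delta)}=\sum_{m\ge0}\kappa_p(m,q-i-n)\binom{\sigma-1}{q+n+m-1}.
\]
\end{theorem}

The proof occupies this section. We begin by describing $\mathcal F\otimes_{\PP}\kk$ as the result of attaching one cell. Let
\[
\mathcal Y=\mathcal E\otimes\mathcal G\otimes\Sym\bigl((E\otimes K_2)\oplus(K_2\otimes G)\bigr),
\]
so that $\pi_\bullet\mathcal Y=\W(\alpha,\alpha')\otimes D(v,v')$. The cycle
\[
\omega=\sum_i\alpha_iv_i+\sum_j\alpha'_jv'_j\in N_3\mathcal Y
\]
has weight $(1,1)$, symmetric degree one, and multidegree zero. It defines a homomorphism $\Sym K_3\to\mathcal Y$. Let $A$ be the DG algebra $N\Sym K_3$.

\begin{lemma}\label{cell}
The complexes $N(\mathcal F\otimes_{\PP}\kk)$ and $N\mathcal Y\otimes^{\mathrm L}_A\kk$ are quasi-isomorphic, compatibly with all of the gradings.
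\end{lemma}

\begin{proof}
The ring $\mathcal F\otimes_{\PP}\kk$ is the symmetric algebra of $\bar Q=(Q_E\otimes Q_G)/(\mathcal E\otimes\mathcal G\otimes E\otimes G)$. By \eqref{ses}, $\bar Q$ contains $\mathcal E\otimes\mathcal G\otimes((E\otimes K_2)\oplus(K_2\otimes G))$, and the quotient is $\mathcal E\otimes\mathcal G\otimes K_2\otimes K_2$. The shuffle product of $u$ and $u'$ is an element of $N_4\bar Q$. Its boundary is $\omega$, by \eqref{du}, and its image generates $\pi_4(K_2\otimes K_2)$. This element defines a map $C_3\to\bar Q$, and hence a homomorphism
\[
\mathcal Y\otimes_{\Sym K_3}\Sym C_3\to\mathcal F\otimes_{\PP}\kk.
\]
Filter each side by polynomial degree over $\mathcal Y$. The associated graded map is $\mathcal Y\otimes\Sym K_4\to\mathcal Y\otimes\Sym(K_2\otimes K_2)$, which is a weak equivalence by Fact~\ref{simp}(b). Apply Fact~\ref{simp}(a) to finish the proof.
\end{proof}

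Fix $(\gamma,\delta)$. Let $Y$ be the part of $N\mathcal Y\otimes\W^eE\otimes\W^gG$ of multidegree $(\gamma,\delta)$. It is a DG $A$-module. For $d<q$, the part of $Y\otimes_A^{\mathrm L}\kk$ of symmetric degree $d$ computes the homology of $(\FF^{n}\otimes\kk)_{(\gamma,\delta)}$, where $n=q-d$.

It is convenient to change the grading. An element of $A$ of bidegree $(d,j)$ is given \emph{level} $3d-j$. An element of $Y$ of bidegree $(d,j)$ is given level $3d-j+e+g-2q$. Levels add under multiplication, and the differential raises the level by one. Position $i$ of $\FF^n$ corresponds to level $d-i=q-i-n$. For a bigraded vector space $X$, let $[X]$ be its Hilbert series, where $w$ records $d$ and $s$ records the level.

By Fact~\ref{simp}(b), $A$ and $Y$ vanish in negative levels. The cycles of level zero in $A$ form a subalgebra $A_0$. The elements $\xi_c$ and $\zeta_c$ of Theorem~\ref{cartan} have positive level when $c\ge1$. Thus,
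\[
A_0=\W(\xi_0)\ \text{ if $p\ne2$},\qquad\text{and}\qquad A_0=D(\xi_0)\ \text{ if $p=2$}.
\]
All of the homology of $Y$ has level zero. So $\HH(Y)$ is a quasi-isomorphic $A_0$-submodule of $Y$.

\begin{lemma}\label{A0}
In symmetric degrees $d<q$, we have $\Tor_l^{A_0}(\HH(Y),\kk)=0$ for all $l>0$. Moreover, modulo $w^q$,
\[
[\HH(Y)\otimes_{A_0}\kk]\equiv
\begin{cases}w^{2q-\sigma}(1+w)^{\sigma-1}&\text{if $p\ne2$},\\
w^{2q-\sigma}(1+w)^{\sigma-1}(1-w^2)&\text{if $p=2$}.\end{cases}
\]
\end{lemma}

\begin{proof}
The space $\HH(Y)$ is a tensor product, with one factor for each entry of $\gamma$ and of $\delta$. If $\gamma_i=0$, then the factor is spanned by $\alpha_i$. If $\gamma_i=c>0$, then it has basis $v_i^{(c-1)}$, $\alpha_iv_i^{(c)}$, and multiplication by $\alpha_iv_i$ sends the first vector to $c$ times the second. The same statements hold for $\delta$. Hence $[\HH(Y)]=w^{2q-\sigma}(1+w)^\sigma$. Once the vanishing is established, the formula for the series is obtained by dividing $[\HH(Y)]$ by $[A_0]$.

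If $\sigma\le q$, then $\HH(Y)$ is zero for $d<q$ and there is nothing to prove. Assume that $\sigma>q$. The entries of $(\gamma,\delta)$ add to $2q$; so at least one of them is equal to $1$.

Suppose that $p\ne2$. Multiplication by $\omega$ makes $\HH(Y)$ a tensor product of complexes, one of which is exact. Therefore $\HH(Y)$ is free over $\W(\xi_0)$.

Suppose that $p=2$. For $l\ge2$, the divided power $(\alpha_iv_i)^{(l)}$ is zero, because it has degree $l$ in $\alpha_i$; the same holds for $\alpha'_jv'_j$. So $\xi_0^{(l)}$ acts as the $l$th elementary symmetric function of the summands of $\omega$. Let $o$ be the number of odd entries of $(\gamma,\delta)$. Use the notation of \eqref{Pi} with $\dim V=1$, so that $A_0=DV$ and $\dim W=2$. We have shown that $\HH(Y)$ is a direct sum of copies of the graded $DV$-module $W^{\otimes o}$, each shifted so that it begins in a degree at least $2q-\sigma$.

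By \eqref{Pi}, the part of $\Tor_l^{DV}(W^{\otimes o},\kk)$ of degree $r$ is dual to $\Ext^l_B(W^{\otimes o},(o-r,r))$. The module $W^{\otimes o}$ is a summand of $\W(\kk^o\otimes W)$; so Lemma~\ref{B} shows that this space is zero for $l>0$ and $r\le o/2$. Finally, $2q\ge o+2(\sigma-o)$. Thus $d<q$ forces $r<\sigma-q\le o/2$.
\end{proof}

The algebra $A_0$ is a tensor product of algebras of the form $\kk[y]/(y^2)$. For each such $y$, adjoin a divided power variable whose boundary is $y$. The result is a graded-commutative DG algebra $X$ which is a free resolution of $\kk$ over $A_0$. Put
\[
A'=A\otimes_{A_0}X.
\]
Theorem~\ref{cartan} shows that $\HH(A)$ is free over $A_0$. So $\HH(A')=\HH(A)\otimes_{A_0}\kk$ is the tensor product of the factors of $\HH(A)$ with $c\ge1$.

\begin{lemma}\label{Aprime}
The series $[\Tor^{A'}(\kk,\kk)]$ is equal to $\Phi_p$ if $p\neq2$, and to $\Phi_2/(1-w^2)$ if $p=2$. In particular, $\Tor^{A'}(\kk,\kk)$ vanishes in negative levels.
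\end{lemma}

\begin{proof}
We have $\kk\otimes^{\mathrm L}_A\kk=(\kk\otimes_{A_0}X)\otimes^{\mathrm L}_{A'}\kk$. Filter $\kk\otimes_{A_0}X$ by $d$; the algebra $A'$ acts on each factor through $\kk$. This gives the first of the following coefficientwise inequalities, and the bar spectral sequence gives the second:
\begin{align*}
[\Tor^A(\kk,\kk)]&\le[\Tor^{A_0}(\kk,\kk)]\,[\Tor^{A'}(\kk,\kk)]\\
&\le[\Tor^{A_0}(\kk,\kk)]\,[\Tor^{\HH(A')}(\kk,\kk)]=[\Tor^{\HH(A)}(\kk,\kk)].
\end{align*}
Fact~\ref{simp}(a) gives $\Tor^A(\kk,\kk)=\pi_\bullet\Sym K_4$. So the two ends agree by Theorem~\ref{cartan}, and $[\Tor^{A'}(\kk,\kk)]=[\Tor^{\HH(A')}(\kk,\kk)]$.

Let $y$ have symmetric degree $m$ and level $h$. The series of $\Tor(\kk,\kk)$ over $\kk[y]/(y^2)$ and over $\kk[y]/(y^p)$ are
\[
\frac1{1-w^ms^{h-1}}\qquad\text{and}\qquad\frac{1+w^ms^{h-1}}{1-w^{pm}s^{ph-2}}.
\]
If $p=2$, then $\HH(A')$ is a tensor product of algebras of the first kind. The generators are $\xi_{c-b}^{(2^b)}$, for $0\le b<c$, and they have $(m,h)=(2^c,2^c-2^b)$. If $p$ is odd, then each $\xi_c$ with $c\ge1$ generates a factor of the first kind, with $(m,h)=(p^c,p^c-1)$. Each $\zeta_{c-b}^{(p^b)}$ with $0\le b<c$ generates a factor of the second kind, with $(m,h)=(p^c,p^c-2p^b)$. Multiply the series and compare with Definition~\ref{Phi}. If $p=0$, then $\HH(A')=\kk$.
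\end{proof}

\begin{proof}[Proof of Theorem~\ref{fiber}]
Let $Y'$ be the quotient of $Y\otimes_AA'=Y\otimes_{A_0}X$ by the submodule of elements with $d\ge q$. The complexes $Y\otimes_A^{\mathrm L}\kk$ and $Y'\otimes_{A'}^{\mathrm L}\kk$ have the same homology for $d<q$. Lemma~\ref{A0} shows that $\HH(Y')$ is concentrated in level zero, and it gives the series $[\HH(Y')]$.

We claim that, in the derived category of graded DG $A'$-modules, $Y'$ is a direct sum of copies of $\kk$, each in level zero. We prove this for the submodules $Y'_{\ge d}$ by descending induction on $d$. In the triangle
\[
Y'_{\ge d+1}\to Y'_{\ge d}\to Y'_{\ge d}/Y'_{\ge d+1},
\]
the first term is such a sum by induction. The last term is also such a sum, because $A'$ acts on it through $\kk$. Each component of the connecting morphism therefore goes from a copy of $\kk$ in level $0$ to a copy of $\kk$ in level $-1$. The space of such morphisms is dual to a component of $\Tor^{A'}(\kk,\kk)$ of level $-1$, and this is zero by Lemma~\ref{Aprime}. The triangle splits and the claim is established.

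It follows that, modulo $w^q$ and in every characteristic,
\[
[\HH(Y\otimes^{\mathrm L}_A\kk)]\equiv[\HH(Y')]\,[\Tor^{A'}(\kk,\kk)]\equiv w^{2q-\sigma}(1+w)^{\sigma-1}\Phi_p.
\]
Take the coefficient of $w^{q-n}s^{q-i-n}$.
\end{proof}

\section{Homogeneity.}

We use the multigrading to pass from $J_n$ to $I_t$. The next lemma is a multigraded version of a familiar characteristic zero argument with derivatives of ideals; compare \cite{HH}.

\begin{lemma}\label{null}
If some entry of $(\gamma,\delta)$ is non-zero in $\kk$, then
\[
\beta_{i,(\gamma,\delta)}(J_n)=\beta_{i,(\gamma,\delta)}(I_n)+\beta_{i-1,(\gamma,\delta)}(I_{n+1})\qquad\text{for all $i$ and all $n\ge1$}.
\]
\end{lemma}

\begin{proof}
By symmetry, we may assume that the entry is $\gamma_1$. View the Koszul complex $\PP\otimes\W(E\otimes G)$ as the algebra of differential forms, with $\partial(dz_{ij})=z_{ij}$. Let
\[
\tau=\sum_j dz_{1j}\wedge\frac{\partial}{\partial z_{1j}}.
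\]
In multidegree $(\gamma,\delta)$, the map $\partial\tau+\tau\partial$ is multiplication by $\gamma_1$. Every partial derivative carries $I_{n+1}$ into $I_n$. So $\tau/\gamma_1$ is a null homotopy, in this multidegree, for the inclusion $I_{n+1}\otimes\W(E\otimes G)\to I_n\otimes\W(E\otimes G)$. The long exact sequence of $\Tor$ for $0\to I_{n+1}\to I_n\to J_n\to0$ therefore breaks into short exact sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Theorems~\ref{exact} and \ref{fiber} give
\begin{equation}\label{Jn}
\beta_{i,(\gamma,\delta)}(J_n)=\sum_m\kappa_p(m,q-i-n)\binom{\sigma-1}{q+n+m-1}\qquad\text{if }q-i\le2n-2.
\end{equation}
If $q-i=2n-1$, then they give \eqref{Jn} with $\ge$ in place of equality.

Suppose that $\sigma\le q$. All of the binomial coefficients in \eqref{Jn} and in Theorem~\ref{thm} are zero. If $h\le t-2$, then $\beta_{i,(\gamma,\delta)}(J_n)=0$ for every $n\ge t$. These modules $J_n$ are the factors of a finite filtration of $I_t$; so $\beta_{i,(\gamma,\delta)}(I_t)=0$, as required.

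Suppose that $\sigma>q$. Some entry of $(\gamma,\delta)$ is equal to $1$, and Lemma~\ref{null} applies. Use descending induction on $t$. If $t>q$, then both sides are zero. The pairs $(i,t)$ and $(i-1,t+1)$ give the same value of $h$. Thus, for $h\le t-1$, the induction hypothesis determines $\beta_{i-1,(\gamma,\delta)}(I_{t+1})$ exactly. For $h\le t-2$ we obtain
\[
\beta_{i,(\gamma,\delta)}(I_t)=\sum_m\kappa_p(m,h)\left[\binom{\sigma-1}{q+t+m-1}-\binom{\sigma-2}{q+t+m-1}\right],
\]
and for $h=t-1$ we obtain the corresponding inequality. Pascal's identity completes the proof.
\end{proof}

\section{Betti tables.}

The series $\Phi_p$ begin as follows:
\begin{align*}
\Phi_2&=1+w^4s+(w^4+w^8)s^2+(2w^8+w^{12})s^3+\cdots,\\
\Phi_3&=(1+w^3)\bigl(1+(w^3+w^9)s+(w^6+w^9+w^{12}+w^{18})s^2+\cdots\bigr),\\
\Phi_p&=1+w^ps^{p-3}+w^ps^{p-2}+\cdots\qquad\text{for }p\ge5.
\end{align*}
The terms which do not involve $s$ describe the linear strand.

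\begin{corollary}\label{linear}
If $t\ge2$, then $\beta_{q-t,q}(I_t)$ is equal to $\lambda(t,q)$ when $p\ne3$, and to $\lambda(t,q)+\lambda(t+3,q)$ when $p=3$.
\end{corollary}

For $t=2$, this is the dimension of the module $\HH_{\mathcal N}(1,1,q-1)$ of \cite{K}, over an arbitrary field. We translate the multigraded statement into the language of chessboard complexes. The faces of $\Delta_{\gamma,\delta}$ are the subsets of an $e\times g$ board whose row counts and column counts are bounded by $\gamma$ and $\delta$.

\begin{corollary}
Let $|\gamma|=|\delta|=q\ge2$. The group $\widetilde\HH_{q-2}(\Delta_{\gamma,\delta};\ZZ)$ is free of rank $\binom{\sigma-2}{q}$. The torsion subgroup of $\widetilde\HH_{q-3}(\Delta_{\gamma,\delta};\ZZ)$ is a direct sum of exactly $\binom{\sigma-2}{q+3}$ non-zero cyclic $3$-groups.
\end{corollary}

\begin{proof}
By \cite{BH,RR}, $\dim\widetilde\HH_i(\Delta_{\gamma,\delta};\kk)=\beta_{i,(\gamma,\delta)}(I_2)$. For $i=q-1$ this number is zero over every field. For $i=q-2$, Theorem~\ref{thm} shows that it is $\binom{\sigma-2}{q}$, with the extra summand $\binom{\sigma-2}{q+3}$ when $p=3$. Apply the universal coefficient theorem.
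\end{proof}

For the ordinary $q\times q$ chessboard complex, the number of cyclic summands is $\binom{2q-2}{q-5}$. Its values $1$, $10$, and $66$, for $q=5$, $6$, and $7$, agree with the computer calculations reported in \cite{SW}.

\begin{corollary}
Let $t\ge2$, $e=g=t+3$, and $T=\PP/I_t$. If $p\ne3$, then all of the graded Betti numbers of $T$ are equal to Lascoux's. If $p=3$, then each of
\[
\beta_{3,e}(T),\qquad\beta_{4,e}(T),\qquad\beta_{12,3e}(T),\qquad\beta_{13,3e}(T)
\]
exceeds Lascoux's number by one, and all of the others are equal to Lascoux's.
\end{corollary}

\begin{proof}
The ring $T$ is Gorenstein of codimension $16$, and its Hilbert series does not depend on $\kk$; see \cite{BV}. The last module in Lascoux's resolution is $\PP(-4e)$. Hence $\beta_{i,q}(T)=\beta_{16-i,4e-q}(T)$ over every field. This symmetry exchanges rows $r$ and $4t-4-r$ of the table of $T$.

Formula \eqref{main} gives the rows $r\le2t-3$ of this table. If $m>3$, then $\lambda(t+m,q)=0$; and $\lambda(t+3,q)$ is $1$ for $q=e$ and $0$ otherwise. The only non-zero $\kappa_p(m,h)$ with $1\le m\le3$ are $\kappa_3(3,0)=\kappa_3(3,1)=1$. They contribute to $\beta_{4,e}(T)$ and, if $t\ge3$, to $\beta_{3,e}(T)$. The symmetry gives the rows $r\ge2t-1$.

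The remaining row $r=2t-2$ has only one entry in each degree $q$; so it is determined by the other rows and the Hilbert series. It differs from Lascoux's row only when $p=3$ and $t=2$. In that case $\beta_{3,e}(T)$ and $\beta_{13,3e}(T)$ each increase by one.
\end{proof}

\begin{example}
Take $t=5$ and $e=g=10$. Formula \eqref{main} gives rows $5$ through $8$ of the table of $I_5$. In characteristic zero, rows $6$, $7$, and $8$ are empty. The following table lists every increase over characteristic zero in rows $5$ through $8$.
\[
\begin{array}{c|c|cccccc}
p&q-i&i=2&3&4&5&6&7\\\hline
2&6&\cdot&100&198&100&\cdot&\cdot\\
2&7&100&198&100&\cdot&\cdot&\cdot\\\hline
3&5&\cdot&2025&8800&14553&10800&3025\\
3&6&2025&8800&14553&10800&3025&\cdot\\\hline
5&7&\cdot&1&\cdot&\cdot&\cdot&\cdot\\
5&8&1&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
The three patterns are the characteristic zero linear strands of $I_9$, $I_8$, and $I_{10}$, respectively.
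\end{example}

\end{document}
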